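\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\D}{{\rm d}}
\renewcommand{\div}{\mathop{\mathrm{div}}}
\newcommand{\curl}{\mathop{\mathrm{curl}}}
\newcommand{\BUC}{\mathrm{BUC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\QED}{\mbox{}\hfill$\Box$}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of uniform boundedness and relaxation to shear
flows for the Navier-Stokes equations in an infinite cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Gallay and Slijep\v{c}evi\'c proved that a two-dimensional viscous flow
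which is periodic in one direction and initially bounded stays bounded,
loses its vorticity, and approaches a shear flow exponentially fast. We
give a short proof of this theorem. It rests on one observation: the
enstrophy is nonincreasing when it is weighted by a slowly varying
solution of the backward heat equation. No estimate of the pressure and
no Gaussian bound on a fundamental solution is needed. The argument also
improves the dependence on the Reynolds numbers, and gives every
exponential rate below the Poincar\'e constant of the cross section.
\end{abstract}

\section{Introduction}\label{secIntro}

A viscous fluid that fills an unbounded domain may have bounded velocity
and infinite kinetic energy. The energy inequality then says nothing,
and one has to understand by other means whether transport can build up
large velocities faster than viscosity removes them. In the whole plane,
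solutions with bounded data are global \cite{GMS}, and the uniformly
local estimates of Zelik \cite{Ze}, as refined in \cite{Ga}, show that
they grow at most linearly in time.

This paper concerns flows that are periodic in one direction, for which
much more is known. We consider the Navier-Stokes equations
\begin{equation}\label{NS}
  \partial_t u + (u\cdot\nabla)u \,=\, \nu\Delta u - \nabla p~,
  \qquad \div u \,=\, 0~,
\end{equation}
in the cylinder $\Omega_L = \R\times(\R/L\Z)$. Here $\nu > 0$ is the
viscosity, and the constant density has been absorbed in the pressure
$p$. We write $\omega = \curl u = \partial_1u_2 - \partial_2u_1$ for the
vorticity, and $\BUC(\Omega_L)$ for the space of bounded, uniformly
continuous vector fields with the supremum norm. The size of the initial
data is measured by the Reynolds numbers
\[
  R_u \,=\, \frac{L}{\nu}\,\|u_0\|_{L^\infty}~, \qquad
  R_\omega \,=\, \frac{L^2}{\nu}\,\|\omega_0\|_{L^\infty}~.
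\]
We take for granted the standard Cauchy theory, of which an account can
be found in \cite[Section~2]{GS2}.

\begin{theorem}\label{Cauchy} {\bf \cite{GMS,AM}}
Every divergence-free $u_0 \in \BUC(\Omega_L)$ is the initial value of a
unique mild solution $u \in C^0([0,\infty),\BUC(\Omega_L))$ of
\eqref{NS}. For $t > 0$ this solution is smooth, and it satisfies
\eqref{NS} with a pressure $p(\cdot,t) \in L^\infty(\Omega_L)$.
\end{theorem}

The long-time behavior of these solutions was studied by Afendikov and
Mielke \cite{AM}. They observed that the vorticity controls all of the
velocity except its vertical average, which is a shear flow
\begin{equation}\label{shear}
  u_\infty(x_1,t) \,:=\, \frac1L\int_0^L u(x_1,x_2,t)\dd x_2 \,=\,
  \begin{pmatrix} c \\ m(x_1,t)\end{pmatrix}~,
\end{equation}
with $c$ constant. This leads to the bound $\|u(t)\|_{L^\infty} =
\OO(t^{1/2})$. Using their theory of extended dissipative systems
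\cite{GS1}, Gallay and Slijep\v{c}evi\'c lowered the exponent to $1/6$
in \cite{GS2}. They then proved in \cite[Theorem~1.2]{GS3} that $u$ is
uniformly bounded, that $\omega$ tends to zero, and that $u - u_\infty$
decays exponentially. Our purpose is to give a simpler proof of that
theorem, which we obtain in the following stronger form.

\begin{theorem}\label{main}
Let $u_0 \in \BUC(\Omega_L)$ be divergence-free, with $\omega_0 = \curl
u_0$ bounded, and let $u$ be the corresponding solution of \eqref{NS}.
\\[1mm]
{\bf 1.} {\em (Bound on the velocity)} For all $t \ge 0$,
\begin{equation}\label{main1}
  \frac{L}{\nu}\,\|u(t)\|_{L^\infty} \,\le\,
  R_u + 3R_\omega + R_\omega^2~.
\end{equation}
{\bf 2.} {\em (Decay of the vorticity)} With a universal constant $C$,
for all $t > 0$,
\begin{equation}\label{main2}
  \Bigl(\frac{L^2}{\nu}\,\|\omega(t)\|_{L^\infty}\Bigr)^2 \,\le\,
  C(1+R_\omega)(R_u^2 + R_\omega^2 + R_\omega^3)\,\frac{L^2}{\nu t}~.
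\end{equation}
{\bf 3.} {\em (Relaxation to a shear flow)} For every $\gamma < 4\pi^2$,
as $t \to \infty$,
\begin{equation}\label{main3}
\begin{split}
  \|u(t) - u_\infty(t)\|_{L^\infty} \,&=\,
  \OO\bigl(e^{-\gamma\nu t/L^2}\bigr)~, \\
  \|\partial_t m + c\,\partial_1 m - \nu\partial_1^2 m\|_{L^\infty}
  \,&=\, \OO\bigl(e^{-2\gamma\nu t/L^2}\bigr)~.
\end{split}
\end{equation}
\end{theorem}

\begin{remarks}\label{rems}\quad\\
{\bf 1.} Let us check that Theorem~\ref{main} contains
\cite[Theorem~1.2]{GS3}. Set $Q = (1+R_\omega)(R_u^2+R_\omega^2)$. In
that theorem the right-hand sides of \eqref{main1} and \eqref{main2} are
$C(R_u + R_\omega + Q)$ and $CQL/\sqrt{\nu t}$, and $\gamma < 2\pi^2$.
Only the second bound needs a comment. By the maximum principle the
left-hand side of \eqref{main2} is at most $R_\omega^2$. It suffices to
take the geometric mean of this bound and \eqref{main2}, because
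$(1+R_\omega)R_\omega^2 \le Q$ and $R_u^2 + R_\omega^2 + R_\omega^3 \le Q$.
\\[1mm]
{\bf 2.} In \cite{GS3} the approximate heat equation for $m$ is written
without the term $c\,\partial_1m$. It is to be read in the Galilean frame
where $c = 0$, in which it is proved there. In other frames that term is
needed, as the exact solutions $u = (c,e^{-\nu\xi^2t}\sin\xi(x_1-ct))^\top$
show for small $\xi$.
\\[1mm]
{\bf 3.} The decay rate $t^{-1/2}$ for $\omega$ is not new. Gallay
\cite[Theorem~1.3]{Ga} states, with attribution to \cite{GS3}, that
\[
  \|u(t)\|_{L^\infty} + (\nu t)^{1/2}\|\omega(t)\|_{L^\infty}
  \,\le\, C\|u_0\|_{L^\infty}(1+R_u^5)~, \qquad t > 0~.
\]
Theorem~\ref{main} gives this too, with $R_u^3$ in place of $R_u^5$.
Indeed, the smoothing estimate \eqref{smooth} below covers the times
$t \le t_0 = \epsilon\nu\|u_0\|_{L^\infty}^{-2}$. For later times we apply
the theorem to the data $u(t_0/2)$, whose Reynolds numbers are at most
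$CR_u$ and $CR_u^2$.
\\[1mm]
{\bf 4.} The power of $t$ in \eqref{main2} and the threshold $4\pi^2$ in
\eqref{main3} are optimal. For $\nu = L = 1$, this is seen on the exact
solutions $u = (0,e^{t\partial_1^2}\tanh x_1)^\top$ and
$u = (e^{-4\pi^2t}\sin 2\pi x_2,0)^\top$.
\end{remarks}

The only earlier proof we know is that of \cite{GS3}. It starts from the
local balance of kinetic energy, which involves the pressure. The
vorticity is then shown to decay, with the help of a Gaussian bound
obtained by the iteration of Fabes and Stroock \cite{FS}, and the bound
on the velocity comes afterwards. We start instead from the enstrophy.
Its advective flux is quadratic in the oscillating part of the flow, and
can therefore be absorbed entirely by the dissipation if the weight
varies slowly. Its diffusive flux disappears if the weight solves the
backward heat equation. The resulting monotonicity controls the time
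integral of the Reynolds stress, which is the only force acting on $m$,
and \eqref{main1} follows in a few lines.

Several ingredients are borrowed. The decomposition of the velocity and
the Biot-Savart bound in $L^\infty$ come from \cite{AM}. The local
enstrophy balance in the cylinder is studied in \cite{GS1,GS3}, and the
removal of the mean flow from a flux appears, for the kinetic energy, in
\cite[Section~3]{GS2}. From \cite{GS3} we keep the idea of deducing the
decay of the enstrophy from a bound on its time integral, and of passing
to $L^\infty$ by the method of Nash \cite{Na}. Solutions of the backward
heat equation are classical test functions in regularity theory, see for
instance \cite{CKN,St}.

Section~\ref{secPrelim} fixes the notation and gives the form of the
Biot-Savart law that we need. Section~\ref{secVort} contains a linear
smoothing estimate on a time interval of length one. The monotonicity of
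the weighted enstrophy is established in Section~\ref{secWeight}.
Assertions 1 and 2 of Theorem~\ref{main} are deduced from it in
Section~\ref{secUnif}, and assertion 3 is proved in Section~\ref{secExp}.
Section~\ref{secConc} compares the two proofs.

\section{Preliminaries}\label{secPrelim}

\subsection{Scaling and regularity}

Measuring lengths in units of $L$ and times in units of $L^2/\nu$, we
assume from now on that $\nu = L = 1$. The domain is $\Omega =
\R\times\T$, where $\T = \R/\Z$. The vorticity solves
\begin{equation}\label{Veq}
  \partial_t\omega + u\cdot\nabla\omega \,=\, \Delta\omega~.
\end{equation}
Throughout the paper we write
\begin{equation}\label{rhodef}
  M \,=\, \|\omega_0\|_{L^\infty} \,=\, R_\omega~, \qquad
  \rho \,=\, \frac{1}{1+M}~.
\end{equation}
The maximum principle gives $\|\omega(t)\|_{L^\infty} \le M$ for all
$t \ge 0$.

We also use the classical short-time smoothing of bounded mild solutions
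\cite[Proposition~4.1]{KNSS}: for any integers $j,l \ge 0$ there are
constants $\epsilon, C > 0$ such that, for $s \ge 0$ and $\tau > 0$,
\begin{equation}\label{smooth}
  \tau^{\frac j2+l}\,\|\nabla^j\partial_t^l u(s+\tau)\|_{L^\infty}
  \,\le\, C\|u(s)\|_{L^\infty} \qquad \hbox{if}\quad
  \tau\|u(s)\|_{L^\infty}^2 \le \epsilon~.
\end{equation}
In particular, every derivative of $u$ is bounded on $\Omega\times[s,T]$
when $0 < s < T < \infty$. This justifies the integrations by parts
below.

\subsection{Mean flow and oscillating part}

For a function $f$ on $\Omega$, let $\langle f\rangle = \int_\T f\dd x_2$
and $\widehat f = f - \langle f\rangle$. Since $\div u = 0$, the average
$c = \langle u_1\rangle$ depends only on $t$. Averaging the first
component of \eqref{NS} gives $c'(t) + \partial_1\langle u_1^2 + p\rangle
= 0$. As $\langle u_1^2+p\rangle$ is bounded in $x_1$, this forces
$c' = 0$, which proves \eqref{shear}. With $m = \langle u_2\rangle$ and
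$U = \|m(0)\|_{L^\infty}$, we have
\begin{equation}\label{cU}
  c^2 + U^2 \,=\, \|\langle u_0\rangle\|_{L^\infty}^2 \,\le\, R_u^2~.
\end{equation}

Unless otherwise stated, we work in the frame moving with speed $c$, that
is, we replace $u$ by $u(x_1+ct,x_2,t) - (c,0)^\top$. This changes
neither $U$ nor $M$, and we now have
\begin{equation}\label{decomp}
  u \,=\, \begin{pmatrix} 0 \\ m\end{pmatrix} + \widehat u~, \qquad
  \omega \,=\, \partial_1m + \widehat\omega~, \qquad
  |\partial_1 m| \,=\, |\langle\omega\rangle| \,\le\, M~.
\end{equation}
The average of the second component of \eqref{NS} is a heat equation
driven by the Reynolds stress $\sigma$:
\begin{equation}\label{meq}
  \partial_tm - \partial_1^2m \,=\, -\partial_1\sigma~, \qquad
  \sigma \,=\, \langle\widehat u_1\widehat u_2\rangle~.
\end{equation}

\subsection{A weighted Biot-Savart estimate}

By a {\em weight} we mean a positive, integrable, Lipschitz function
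$\chi(x_1)$ such that $|\partial_1\chi| \le \chi$. We denote
$\|f\|_\chi^2 = \int_\Omega\chi|f|^2\dd x$. Since $\chi$ does not depend
on $x_2$, the Poincar\'e inequality on $\T$ gives
\begin{equation}\label{Poinc}
  2\pi\|\widehat f\,\|_\chi \,\le\, \|\partial_2f\|_\chi~.
\end{equation}

\begin{lemma}\label{BSlem}
Let $v$ be a smooth bounded vector field on $\Omega$ such that
$\div v = 0$, $\langle v\rangle = 0$, and $\zeta = \curl v$ is bounded.
Then $\|v\|_{L^\infty}^2 \le \sup\langle\zeta^2\rangle$, and
$\|v\|_\chi \le \|\zeta\|_\chi$ for every weight $\chi$.
\end{lemma}

\noindent{\bf Proof.} The function $W = v_2 + iv_1$ satisfies
$(\partial_1 + i\partial_2)W = \zeta$. Its Fourier coefficients in $x_2$
are thus bounded solutions of $W_n' - 2\pi nW_n = \zeta_n$, and
$W_0 = 0$. Hence
\[
  W_{\pm n}(x_1) \,=\, \mp\int_0^\infty e^{-2\pi ny}\,
  \zeta_{\pm n}(x_1\pm y)\dd y~, \qquad n \ge 1~.
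\]
Summing over $n$ with the Cauchy-Schwarz and Bessel inequalities, we get
\[
  |v| \,\le\, k*\langle\zeta^2\rangle^{1/2}~, \qquad\hbox{where}\quad
  k(y) \,=\, \Bigl(\sum_{n\ge1}e^{-4\pi n|y|}\Bigr)^{1/2}
  \,=\, \bigl(e^{4\pi|y|}-1\bigr)^{-1/2}~.
\]
As $e^s - 1 \ge se^{s/2}$ for $s \ge 0$, we have $k(y) \le
(4\pi|y|)^{-1/2}e^{-\pi|y|}$, so that
\[
  \int_\R k(y)\,e^{|y|}\dd y \,\le\, (\pi-1)^{-1/2} \,<\, 1~.
\]
Therefore $|v|^2 \le k*\langle\zeta^2\rangle$ by Cauchy-Schwarz, which
gives the first claim. Moreover $\chi(x_1-y) \le e^{|y|}\chi(x_1)$, so
$k*\chi \le \chi$, and the second claim follows from Fubini's theorem.
\QED

\medskip
Taking $v = \widehat u$, and noting that $\langle\widehat\omega^2\rangle
\le \langle\omega^2\rangle$, we obtain
\begin{equation}\label{BS}
  \|u_1\|_{L^\infty} \,\le\, \|\widehat u\|_{L^\infty} \,\le\,
  \|\omega\|_{L^\infty} \,\le\, M~, \qquad
  \|\widehat u\|_\chi \,\le\, \|\widehat\omega\|_\chi~.
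\end{equation}

\section{A short-time estimate for the vorticity equation}\label{secVort}

The following lemma will turn a weighted $L^2$ bound into a pointwise
one. What matters is that its constant does not depend on the size of
$u$.

\begin{lemma}\label{Nashlem}
There is a universal constant $C_1$ such that, for all $T > 0$ and
$x \in \Omega$,
\begin{equation}\label{local}
  \omega(x,T+1)^2 \,\le\, C_1\int_\Omega e^{-\rho|y_1-x_1|}\,
  \omega(y,T)^2\dd y~.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Let $\Gamma(x,y) \ge 0$ be the kernel of the
solution operator, from time $T$ to time $T+1$, of the linear equation
$\partial_tf + u\cdot\nabla f = \Delta f$. We first bound $\Gamma$ by
Nash's argument \cite{Na}. Let $f$ be a solution such that $f(T) \ge 0$
is smooth, compactly supported, and of integral one. As $\div u = 0$, we
have $\|f(t)\|_{L^1} = 1$ for $t \ge T$, and $N = \|f\|_{L^2}^2$ satisfies
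$N' = -2\|\nabla f\|_{L^2}^2$. H\"older's inequality and the embedding
$H^1(\Omega) \subset L^4(\Omega)$ give
\[
  N^{3/2} \,\le\, \|f\|_{L^1}\|f\|_{L^4}^2 \,\le\, C_0\|f\|_{H^1}^2
  \,=\, C_0\bigl(N - \tfrac12N'\bigr)~,
\]
with $C_0$ universal. For $Z = N^{-1/2}$ this reads $Z' + Z \ge 1/C_0$,
so $Z(T+\frac12) \ge (1-e^{-1/2})/C_0 \ge 1/(3C_0)$. By positivity and
density, the evolution from $T$ to $T+\frac12$ thus maps $L^1$ to $L^2$
with norm at most $3C_0$. The adjoint of the evolution from $T+\frac12$
to $T+1$ is given by an equation of the same form, with divergence-free
drift $-u(\cdot,T+1-t)$, and so obeys the same bound. By duality and
composition, $\Gamma \le 9C_0^2$.

Now fix $x$, and let $w(y) = \cosh(\rho(y_1-x_1))$. By \eqref{rhodef} and
\eqref{BS},
\[
  |u\cdot\nabla w| + |\Delta w| \,\le\, (\rho M + \rho^2)\,w \,\le\, w~,
\]
so $e^{t-T}w$ is a supersolution. Comparing it with the bounded solution
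that equals $\min(w,n)$ at time $T$, and letting $n\to\infty$, we find
$\int_\Omega\Gamma(x,y)w(y)\dd y \le e\,w(x) = e$. The Cauchy-Schwarz
inequality then gives
\[
  \omega(x,T+1)^2 \,=\,
  \Bigl(\int_\Omega\Gamma(x,y)\,\omega(y,T)\dd y\Bigr)^2 \,\le\,
  e\int_\Omega\Gamma(x,y)\,\frac{\omega(y,T)^2}{w(y)}\dd y~,
\]
and \eqref{local} follows with $C_1 = 18eC_0^2$. \QED

\section{Weighted enstrophy estimates}\label{secWeight}

\subsection{The weight}

Given a time $T > 0$ and a point $a \in \R$, we define
\begin{equation}\label{chidef}
  \chi(x_1,T) \,=\, \frac\rho2\,e^{-\rho|x_1-a|}~, \qquad
  \chi(\cdot,t) \,=\, e^{(T-t)\partial_1^2}\chi(\cdot,T)~,
  \quad 0 \le t < T~.
\end{equation}
The heat semigroup preserves positivity and integrals, and commutes with
$\partial_1$. Hence $\chi > 0$ and
\begin{equation}\label{chiprop}
  \partial_t\chi + \partial_1^2\chi \,=\, 0~, \qquad
  \int_\R\chi\dd x_1 \,=\, 1~, \qquad |\partial_1\chi| \,\le\, \rho\chi~.
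\end{equation}
In particular $\chi(\cdot,t)$ is a weight for every $t \in [0,T]$, and
$\|f\|_\chi \le \|f\|_{L^\infty}$. From now on $\|f(t)\|_\chi$ denotes the
norm associated with $\chi(\cdot,t)$.

By the first relation in \eqref{chiprop}, $\frac{\D}{\D t}\int\chi F\dd x
= \int\chi\,(\partial_tF - \Delta F)\dd x$ for any smooth $F$ that is
bounded together with its derivatives. If $\partial_tf + u\cdot\nabla f =
\Delta f + g$, the choice $F = f^2$ gives
\begin{equation}\label{ident}
  \frac{\D}{\D t}\|f\|_\chi^2 + 2\|\nabla f\|_\chi^2 \,=\,
  \int_\Omega(\partial_1\chi)\,u_1f^2\dd x + 2\int_\Omega\chi fg\dd x~,
  \qquad 0 < t < T~.
\end{equation}
Since $\chi \in C^0([0,T],L^1(\R))$, identities of this kind can be
integrated up to $t = T$.

\subsection{Monotonicity of the enstrophy}

\begin{proposition}\label{mono}
The function $t \mapsto \|\omega(t)\|_\chi$ is nonincreasing on $(0,T]$,
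and
\begin{equation}\label{budget}
  2\int_0^T\!\!\int_\R\chi|\sigma|\dd x_1\dd t \,\le\,
  \int_0^T\|\widehat\omega(t)\|_\chi^2\dd t \,\le\, M^2~.
\end{equation}
\end{proposition}

\noindent{\bf Proof.} We use \eqref{ident} with $f = \omega$ and $g = 0$.
Because $u_1 = \widehat u_1$ has zero vertical average, we may replace
$\omega^2$ in the right-hand side by $\omega^2 - \langle\omega\rangle^2 =
\widehat\omega\,(\omega + \langle\omega\rangle)$. In view of \eqref{BS}
and \eqref{chiprop}, this yields
\[
  \frac{\D}{\D t}\|\omega\|_\chi^2 + 2\|\nabla\omega\|_\chi^2 \,\le\,
  2\rho M\,\|\widehat u\|_\chi\|\widehat\omega\|_\chi \,\le\,
  2\|\widehat\omega\|_\chi^2~.
\]
But $2\|\nabla\omega\|_\chi^2 \ge 8\pi^2\|\widehat\omega\|_\chi^2$ by
\eqref{Poinc}, so that
\[
  \frac{\D}{\D t}\|\omega\|_\chi^2 \,\le\, -\|\widehat\omega\|_\chi^2~.
\]
This proves the monotonicity and, since $\|\omega\|_\chi \le M$, the
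second inequality in \eqref{budget}. The first one follows from
$2|\sigma| \le \langle|\widehat u|^2\rangle$ and \eqref{BS}. \QED

\section{Boundedness of the velocity and decay of the
vorticity}\label{secUnif}

Both results are obtained from \eqref{budget} by testing the
one-dimensional equation \eqref{meq}, first against $\chi$ and then
against $\chi m$.

\subsection{The velocity}

\begin{proposition}\label{mprop}
For all $t \ge 0$, we have $\|m(t)\|_{L^\infty} \le U + 2M + M^2$.
\end{proposition}

\noindent{\bf Proof.} Fix $T > 0$ and $a \in \R$, and let $\chi$ be as in
\eqref{chidef}. By \eqref{meq}, we have $\frac{\D}{\D t}\int\chi m\dd x_1
= \int(\partial_1\chi)\,\sigma\dd x_1$. Thus \eqref{chiprop} and
\eqref{budget} imply
\[
  \Bigl|\int_\R\chi(x_1,T)\,m(x_1,T)\dd x_1\Bigr| \,\le\,
  U + \rho M^2 \,\le\, U + M~.
\]
Since $|\partial_1m| \le M$, this average of $m(\cdot,T)$ differs from
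$m(a,T)$ by at most
\[
  M\int_\R\frac\rho2\,e^{-\rho|y|}\,|y|\dd y \,=\, \frac M\rho
  \,=\, M + M^2~.
\]
As $a$ and $T$ are arbitrary, the result follows. \QED

\medskip
In the original frame the velocity is $(c,m)^\top + \widehat u$. By
Proposition~\ref{mprop} and \eqref{BS}, its modulus does not exceed
$(c^2+U^2)^{1/2} + 3M + M^2$. Together with \eqref{cU}, this proves
\eqref{main1}.

\subsection{The vorticity}

\begin{proposition}\label{omprop}
For all $T > 0$ and $a \in \R$, we have
\begin{equation}\label{omL2}
  \int_\Omega e^{-\rho|x_1-a|}\,\omega(x,T)^2\dd x \,\le\,
  \frac4T\,(1+M)(U^2+M^2+M^3)~.
\end{equation}
\end{proposition}

\noindent{\bf Proof.} Equations \eqref{meq} and \eqref{chiprop} give
\[
  \frac{\D}{\D t}\|m\|_\chi^2 + 2\|\partial_1m\|_\chi^2 \,=\,
  2\int_\R\partial_1(\chi m)\,\sigma\dd x_1~.
\]
By Proposition~\ref{mprop}, $|\partial_1(\chi m)| \le (\rho|m| + M)\chi
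\le (\rho U + 3M)\chi$. Integrating in time and using \eqref{budget}, we
find
\[
  2\int_0^T\|\partial_1m\|_\chi^2\dd t \,\le\, U^2 + (\rho U + 3M)M^2
  \,\le\, U^2 + UM + 3M^3~.
\]
Now $\|\omega\|_\chi^2 = \|\partial_1m\|_\chi^2 +
\|\widehat\omega\|_\chi^2$, so Proposition~\ref{mono} shows that
\[
  T\,\|\omega(T)\|_\chi^2 \,\le\, \int_0^T\|\omega\|_\chi^2\dd t \,\le\,
  \frac{U^2+UM+3M^3}{2} + M^2 \,\le\, 2(U^2+M^2+M^3)~.
\]
This is \eqref{omL2}, by the definition of $\chi(\cdot,T)$. \QED

\medskip
For $t \ge 2$, estimate \eqref{main2} follows from \eqref{local} and
\eqref{omL2} with $T = t-1 \ge t/2$, because $U \le R_u$. For $t \le 2$,
it follows from $\|\omega(t)\|_{L^\infty}^2 \le M^2 \le 2M^2/t$.

\section{Exponential relaxation to a shear flow}\label{secExp}

Now that $u$ is known to be uniformly bounded, \eqref{smooth} shows that
each space derivative of $u$ is bounded on $\Omega\times[1,\infty)$. From
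\eqref{main2} and the inequality $\|\nabla\omega\|_{L^\infty}^2 \le
C\|\omega\|_{L^\infty}\|\nabla^2\omega\|_{L^\infty}$, we infer that
\begin{equation}\label{small}
  \delta(t) \,:=\, \|\omega(t)\|_{L^\infty} +
  2\|\nabla\omega(t)\|_{L^\infty} \,\longrightarrow\, 0~,
  \qquad t \to \infty~.
\end{equation}

\begin{proposition}\label{expprop}
For every $\gamma < 4\pi^2$, we have $\|\widehat u(t)\|_{L^\infty} +
\|\nabla\widehat u(t)\|_{L^\infty} = \OO(e^{-\gamma t})$ as
$t \to \infty$.
\end{proposition}

\noindent{\bf Proof.} The function $\theta = \partial_2\omega$ has zero
vertical average, and it solves
\[
  \partial_t\theta + u\cdot\nabla\theta \,=\, \Delta\theta -
  \partial_2u\cdot\nabla\omega~.
\]
Lemma~\ref{BSlem} with $v = \partial_2u$ gives $\|\partial_2u\|_\chi \le
\|\theta\|_\chi$. Hence, by \eqref{ident}, \eqref{Poinc} and \eqref{BS},
\[
  \frac{\D}{\D t}\|\theta\|_\chi^2 + 8\pi^2\|\theta\|_\chi^2 \,\le\,
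  \delta(t)\,\|\theta\|_\chi^2~.
\]
Take $\mu$ such that $\gamma < \mu < 4\pi^2$. By \eqref{small} there is a
time $t_0 \ge 1$, independent of $a$ and $T$, after which $\delta(t) \le
8\pi^2 - 2\mu$. For $T \ge t_0$ we thus have
\[
  \|\widehat u(T)\|_\chi \,\le\, \|\widehat\omega(T)\|_\chi \,\le\,
  \|\theta(T)\|_\chi \,\le\, \|\theta(t_0)\|_{L^\infty}\,e^{-\mu(T-t_0)}~.
\]
On $B_a = [a-1,a+1]\times\T$ we have $\chi(\cdot,T) \ge \rho/(2e)$, so
$\|\widehat u(T)\|_{L^2(B_a)} = \OO(e^{-\mu T})$ uniformly in $a$. For any
integer $n > 3$, Sobolev embedding and interpolation give
\[
  \|\widehat u\|_{C^1(B_a)} \,\le\, C\|\widehat u\|_{H^3(B_a)} \,\le\,
  C(n)\,\|\widehat u\|_{L^2(B_a)}^{1-3/n}\,
  \|\widehat u\|_{H^n(B_a)}^{3/n}~.
\]
The last factor is bounded uniformly for $a \in \R$ and $T \ge 1$. We
conclude by choosing $n$ so large that $(1-3/n)\mu \ge \gamma$. \QED

\medskip
Since $u - u_\infty = \widehat u$, this is the first estimate in
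\eqref{main3}. By \eqref{meq}, we also have
\[
  \|\partial_tm - \partial_1^2m\|_{L^\infty} \,\le\,
  2\|\widehat u\|_{L^\infty}\|\nabla\widehat u\|_{L^\infty}
  \,=\, \OO(e^{-2\gamma t})~.
\]
In the original frame $\partial_t$ becomes $\partial_t + c\,\partial_1$,
and we obtain the second estimate. This finishes the proof of
Theorem~\ref{main}. \QED

\section{Concluding remarks}\label{secConc}

The difference between this proof and that of \cite{GS3} lies in the
treatment of the flux. There, the square of each flux is bounded by the
product of the corresponding density and dissipation, as in the general
theory of \cite{GS1}. This leaves a growth term in the weighted
estimates, so that a time interval of length $T$ calls for a weight of
width proportional to $\sqrt T$. In Proposition~\ref{mono} there is no
growth term, and the weight has width $1+M$ at the final time, however
large $T$ is. For this reason a bound on an average of $m$ is already a
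pointwise bound.

Once $m$ is bounded, its own energy balance can replace that of the full
velocity, and the pressure plays no role. The Gaussian estimate and its
$L^p$ iteration give way to Lemma~\ref{Nashlem}. Finally, the same
identity \eqref{ident} yields the exponential decay, for which \cite{GS3}
uses a separate energy balance and a Riccati inequality for the
integrated flux.

Our argument depends in an essential way on the spectral gap of the cross
section, through \eqref{Poinc} and Lemma~\ref{BSlem}. It gives no
information in the whole plane. We also do not know whether the powers of
$R_\omega$ in \eqref{main1} and \eqref{main2} are optimal.

\end{document}
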